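\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\title{A dimension-free Jordan theorem for singularities admitting a symplectic resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}

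\begin{document}

\begin{abstract}
We prove a structure theorem for the local fundamental group of an arbitrary singularity admitting a symplectic resolution. The group is built from three layers: an abelian group, a group of exponent at most $C$, and a product of alternating groups extended by sign characters. The constant $C$ does not depend on the dimension. In particular, only finitely many non-abelian, non-alternating simple groups occur as composition factors, in all dimensions together. The same holds for every finite group generated by symplectic reflections of a symplectic singularity, which gives a nonlinear counterpart, in qualitative form, of Cohen's classification.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

The irreducible groups $G<\Sp(V)$ for which $V/G$ is known to have a symplectic resolution are:
\begin{enumerate}
\item[(i)] the symmetric groups;
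\item[(ii)] the wreath products $\Gamma^n\rtimes S_n$, with $\Gamma<\SL_2(\bC)$ finite;
\item[(iii)] two exceptional groups in dimension four, namely $G_4$ and the group $Q_8\times_{\bZ/2}D_8$ of Bellamy and Schedler \cite{BS13}.
\end{enumerate}
Bellamy and Schedler expected this list to be nearly complete. For projective resolutions it is complete up to finitely many possible exceptions, all in dimension four \cite{BS16,BST22,BST23}. The proof works through Cohen's classification of symplectic reflection groups \cite{Coh}.

The group $G$ is the local fundamental group of the singularity $V/G$. So the question of which groups occur makes sense for all singularities with a symplectic resolution, most of which are not linear quotients. Our aim is to show that the shape of the above list persists in this generality. Three things can grow: an abelian normal subgroup, a group of bounded exponent, and a collection of alternating or symmetric groups.

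\subsection{Symplectic resolutions and local fundamental groups}
We work over $\bC$. A \emph{symplectic variety} is a normal variety $X$ with a symplectic form on $X_\reg$ which extends to a regular two-form on a resolution \cite{Bea}. The resolution is \emph{symplectic} if the extended form is nondegenerate. Resolutions are proper, but need not be projective. The \emph{local fundamental group} at $x\in X$ is $\pi_1(B\cap X_\reg)$, for a small ball $B$ around $x$. It is finite by \cite{Bra}.

\begin{theorem}\label{t:main1}
There is an absolute constant $C$ with the following property. Let $X$ be a variety of any dimension admitting a symplectic resolution, and let $G$ be its local fundamental group at any point. Then $G$ has normal subgroups $A\le N$ such that:
\begin{enumerate}
\item[(i)] $A$ is abelian;
\item[(ii)] $N/A$ has exponent at most $C$, and has a $G$-stable series of length at most $C$ in which each factor is abelian or a product of simple groups of order at most $C$;
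\item[(iii)] $\prod_i A_{m_i}\le G/N\le\prod_i S_{m_i}$ for some, possibly empty, list of integers $m_i\ge9$.
\end{enumerate}
\end{theorem}

The resolution is essential, since every finite group is the local fundamental group of some symplectic quotient $V/G$.

\begin{corollary}\label{c:main}
Among the groups $G$ of Theorem \ref{t:main1}:
\begin{enumerate}
\item[(i)] only finitely many simple groups, other than cyclic and alternating ones, occur as composition factors;
\item[(ii)] if $\dim X=2n$, then $G$ has an abelian normal subgroup of index at most $C_0^n\,(12n)!$, with $C_0$ absolute.
\end{enumerate}
\end{corollary}

The bound in (ii) is $\exp O(n\log n)$, and the example $\bC^{2n}/S_{n+1}$ shows that this order of growth is optimal.

The closest earlier result is the Jordan theorem of Braun, Filipazzi, Moraga and Svaldi \cite{BFMS}. For every klt singularity it provides an abelian normal subgroup whose index is bounded by an inexplicit function of the dimension. It excludes no finite group when the dimension varies. For isolated singularities with a projective symplectic resolution there is a full classification \cite{LL}. Particular nonlinear finite quotients are studied in \cite{BFS}.

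\subsection{Symplectic reflections of singular varieties}
Let a finite group $G$ act faithfully on a symplectic variety $X$, preserving the form and fixing a point $x$. We call $s\in G$ a \emph{symplectic reflection} if $X^s$ has codimension two at $x$. Theorem \ref{t:main1} is a consequence of the next two statements. The first adapts Verbitsky's theorem on linear quotients \cite{Ver}.

\begin{proposition}\label{p:gen}
The group $G$ of Theorem \ref{t:main1} acts as above on a symplectic variety of dimension $\dim X$, and is generated by symplectic reflections.
\end{proposition}

\begin{theorem}\label{t:main2}
The conclusion of Theorem \ref{t:main1} holds for every finite group generated by symplectic reflections of a symplectic variety at a common fixed point.
\end{theorem}

The main geometric step is the following.

\begin{theorem}\label{t:fix}
If $s_1,\dots,s_k\in G$ are symplectic reflections, then their common fixed locus has codimension at most $2k$ at $x$.
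\end{theorem}

This is trivial for smooth $X$, but codimension is not subadditive on singular varieties. The theorem is a singular analogue of Frankel's intersection theorem \cite{Fra} in its quaternionic form (see \cite{Fan}). In place of geodesics, we write a symplectic cone as a Hamiltonian reduction of a cone of dimension two higher, and use the hyperk\"ahler metric on the latter. That metric is supplied by a recent theorem of Odaka \cite{Oda}, which builds on his work with Namikawa \cite{NO} and on work of Xu and Zhuang.

\subsection{Restrictions on subgroups generated by few reflections}
Theorem \ref{t:fix} confines $k$ reflections to a singularity of dimension at most $2k$, however large $X$ is. Recall that a \emph{section} of a group is a quotient of a subgroup.

\begin{proposition}\label{p:few}
There is a nondecreasing function $J$, independent of $X$ and $G$, such that any subgroup $H$ generated by $k$ symplectic reflections has these properties:
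\begin{enumerate}
\item[(a)] every elementary abelian section of $H$ has rank at most $4k$;
\item[(b)] $H$ has an abelian normal subgroup of index at most $J(k)$.
\end{enumerate}
\end{proposition}

Theorem \ref{t:main2} then follows from a result on abstract finite groups.

\begin{theorem}\label{t:group}
Let $D$ be a generating set of a finite group $G$, stable under conjugation and inversion. Suppose that, for all $k$, every subgroup generated by $k$ elements of $D$ satisfies (a) and (b). Then $G$ satisfies the conclusion of Theorem \ref{t:main1}, with $C$ depending only on $J$.
\end{theorem}

We prove the two propositions in \S\ref{s:alg}, Theorem \ref{t:fix} in \S\ref{s:fix}, and Theorem \ref{t:group} and Corollary \ref{c:main} in \S\ref{s:group}. The appendix states the analytic results that we quote, including those from the preprint \cite{Oda}.

\subsection{On the groups that actually occur}
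The wreath products show that all three layers are needed, and that $N/A$ cannot be taken of bounded order. Nonlinear examples also give new infinite series. For $k\ge3$ odd, the nilpotent orbit of $\mathfrak{so}_{k^2}$ with Jordan type $(1,3,\dots,2k-1)$ is even, so its normalized closure has a symplectic resolution. Its fundamental group is extraspecial of order $2^k$ \cite[\S14.3]{Lus}. By comparison, $Q_8\times_{\bZ/2}D_8$ is extraspecial of order $2^5$.

We do not obtain an explicit value of $C$, nor the finite list in Corollary \ref{c:main}.(i). The proof uses the classification of finite simple groups, and $J$ comes from Birkar's boundedness theorem. In the setting of Theorem \ref{t:main2} the list includes the Hall--Janko group, by \cite{Coh}. It would be interesting to know whether it is empty in the setting of Theorem \ref{t:main1}.

\section{Reflections and leaves of codimension two}\label{s:alg}

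\subsection{Recollections on symplectic varieties}
A normal variety with a symplectic form on its smooth locus is symplectic if and only if its singularities are canonical \cite{Bea,Nam01}. So symplectic varieties are Cohen--Macaulay, and the class is stable under finite symplectic quotients and under finite covers \'etale in codimension one.

By \cite[Theorems 2.3 and 2.5]{KalP}, a symplectic variety has finitely many symplectic leaves. Their closures are the irreducible Poisson subvarieties, and the normalization $L^\nu$ of any such subvariety $L$ is symplectic. Components of the singular locus are Poisson. So is the image in $X/G$ of a component of $X^H$, for $H\le G$, since the Hamiltonian vector fields of $G$-invariant functions are tangent to that component.

\begin{lemma}\label{l:semi}
Let $f:Y\to X$ be a proper birational morphism of symplectic varieties, compatible with the forms. Then $\dim f(E)\ge\dim X-2$ for every prime divisor $E\subset Y$.
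\end{lemma}
\begin{proof}
Apply \cite[Lemma 2.9]{KalP} to a projective resolution of $X$ dominating $Y$. It shows that the restriction of the form to a dense open subset of $E$ is pulled back from $f(E)$. This restriction has rank $\dim X-2$.
\end{proof}

\begin{lemma}\label{l:restrict}
Let $F$ be a codimension-two component of $\Sing X$, and let $L\not\subset F$ be an irreducible Poisson subvariety. Then each component of the preimage of $F$ in $L^\nu$ is a codimension-two component of $\Sing L^\nu$.
\end{lemma}
\begin{proof}
The singularity transverse to $F$ is Kleinian, so some crepant divisor has center $F$. By \cite{BCHM} there is a projective birational morphism $f:Y\to X$ whose only exceptional divisor $E$ is this one, with $-E$ a relatively ample $\mathbf Q$-Cartier divisor. Every contracted curve lies in $E$. Hence $f^{-1}(F)=E$ as sets, and $f$ is an isomorphism away from $F$. As $f$ is crepant, $Y$ is symplectic.

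The strict transform of $L$ is Poisson, so its normalization $L'$ is symplectic, and $L'\to L^\nu$ is crepant. The preimage of $E$ in $L'$ has pure codimension one. Thus each component $W$ of the preimage of $F$ in $L^\nu$ is the image of a prime divisor. By Lemma \ref{l:semi}, $W$ has codimension at most two. It is Poisson, so its codimension is exactly two. Being the center of a crepant exceptional divisor, it lies in $\Sing L^\nu$.
\end{proof}

\subsection{Proof of Proposition \ref{p:gen}}
Let $\pi:Y\to X$ be the resolution and $x$ the given point. By the comparison theorem \cite[XVI, 4.1]{SGA}, the local universal cover is algebraic over an \'etale neighborhood of $x$. So we may assume $X=\tilde X/G$, where $\tilde X$ is normal, the cover is \'etale over $X_\reg$, and a single point $\tilde x$ lies over $x$. Then $\tilde X$ is symplectic.

Let $G_0$ be the normal subgroup generated by the symplectic reflections at $\tilde x$. Let $\tilde Y$ be the normalization of $Y$ in the function field of $\tilde X$. Consider a ramification divisor of $\tilde Y\to Y$ meeting the fiber over $\tilde x$. It lies over an exceptional divisor of $\pi$. By Lemma \ref{l:semi}, its image in $\tilde X$ has codimension two. Its inertia group fixes this image pointwise, and therefore lies in $G_0$.

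By purity of the branch locus, $\tilde Y/G_0\to Y$ is \'etale near $\pi^{-1}(x)$. The preimage of $\pi^{-1}(x)$ is connected, being a fiber of $\tilde Y/G_0\to\tilde X/G_0$. But the fibers of a resolution of klt singularities are simply connected \cite{Tak}. Hence $G=G_0$. \qed

\subsection{Proof of Proposition \ref{p:few}, assuming Theorem \ref{t:fix}}
We may take $X$ affine. By Theorem \ref{t:fix}, $X^H$ has a component of codimension $d\le2k$. Cut $X/H$ by $\dim X-d$ general hyperplanes and take the preimage in $X$. This produces a klt germ of dimension $d$ on which $H$ acts faithfully, freely in codimension one, and with a fixed point.

Pulling back a Koll\'ar component of the quotient germ gives an $H$-invariant Koll\'ar component $E$ \cite{Xu,LX20}. It is of Fano type, hence rationally connected \cite{Zha}. The finite group $H$ acts faithfully on the graded ring of $\operatorname{ord}_E$, whose fraction field is $\bC(E)(t)$. Taking fields of invariants, we see that every section of $H$ acts faithfully on a smooth projective rationally connected variety of dimension $d$.

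An abelian $p$-group with such an action has rank at most $\frac{p}{p-1}d\le4k$, by Koll\'ar and Zhuang \cite{KZ}. This is (a). Any finite group with such an action has an abelian normal subgroup of index bounded in terms of $d$ \cite{PS,Bir}. This is (b). \qed

\section{Proof of Theorem \ref{t:fix}}\label{s:fix}

\subsection{Recollections on hyperk\"ahler cones}\label{ss:cones}
A \emph{cone} is a normal affine variety $X$ with an action of a torus $\bT$, together with an element $\xi$ of the Lie algebra of the compact torus which gives positive weight to every nonconstant eigenfunction. The weights may be irrational. The flow of $\xi$ is the \emph{Reeb flow}, and the corresponding radial flow gives the \emph{dilations}. We write $\mathsf{eu}$ for the holomorphic Euler field and $o$ for the vertex.

Choose eigenfunctions $x_j$ of weights $d_j>0$ generating $\bC[X]$. A \emph{potential} is a Reeb-invariant plurisubharmonic function $\rho$, homogeneous of degree two under dilations, such that $\rho/\sum|x_j|^{2/d_j}$ is bounded above and away from zero. A function has \emph{polynomial growth} along a subvariety $\{f_1=\dots=f_r=0\}$ if, on compact subsets of $X\setminus\{o\}$, it is $O((\sum|f_i|)^{-b})$ for some $b$.

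A \emph{hyperk\"ahler cone} is a cone which is a symplectic variety, with form $\omega$ of weight two, together with a potential $\rho$ such that $dd^c\rho$ and $\omega$ define a hyperk\"ahler structure on $X_\reg$. It is enough to give such a $\rho$ on a dense invariant Zariski open subset. Indeed, $\rho$ then extends plurisubharmonically, and its Monge--Amp\`ere measure does not charge the complement. So it is smooth on $X_\reg$ by Theorem \ref{t:cy}.

Suppose a finite group $G$ acts on a symplectic germ $(X,x)$. By Theorem \ref{t:odaka}, the germ of $X/G$ is that of a hyperk\"ahler cone. The $G$-cover extends over the smooth locus of this cone by dilation, and the torus action lifts after an isogeny. Normalizing and pulling back the potential, we obtain:
\begin{equation}\label{e:model}
\text{$(X,x)$ is equivariantly the analytic germ of a $G$-invariant hyperk\"ahler cone.}
\end{equation}
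We will not need this identification to preserve the symplectic form.

\subsection{Proof of Theorem \ref{t:fix}}
The rest of this section will establish the following statement, in which no group appears.

\begin{proposition}\label{p:key}
Let $X$ be a hyperk\"ahler cone and $F$ a codimension-two component of $\Sing X$. Let $\iota:Z\to X$ be a finite morphism of cones, preserving weights, with $Z$ Cohen--Macaulay. Suppose there is an invariant Zariski open subset $Z^\circ\subset Z_\reg\setminus\{o\}$, with complement of codimension at least two, which $\iota$ immerses in $X_\reg$ with quaternionic tangent spaces. Then $\dim\iota^{-1}(F)\ge\dim Z-2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:fix}]
Let $H,S\le G$, with $S$ cyclic. Let $Z$ be a component of $X^H$ through $x$. Let $F$ be a codimension-two component of $\Sing(X/S)$ through the image of $x$, with preimage $\tilde F\subset X$. We claim that
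\begin{equation}\label{e:claim}
\dim_x(Z\cap\tilde F)\ge\dim Z-2.
\end{equation}
This gives the theorem by induction on $k$. Take $H=\langle s_1,\dots,s_{k-1}\rangle$ and $S=\langle s_k\rangle$, and let $\tilde F$ be a codimension-two component of $X^{s_k}$ through $x$. Its image lies in $\Sing(X/S)$ by purity.

The claim concerns analytic germs, so by \eqref{e:model} we may assume that $X$ is a cone. We first arrange that $Z$ meets $X_\reg$. Let $L$ be the closure of the leaf containing the generic point of $Z$. It is $H$-stable. If its image in $X/S$ lies in $F$, there is nothing to prove. Otherwise, that image has normalization $L^\nu/S_L$, where $S_L$ is the stabilizer of $L$ in $S$. By Lemma \ref{l:restrict}, we can replace $X$ by $L^\nu$, the groups by the images of $H$ and $S_L$, and $F$ by a component of its preimage. Now $Z$ meets $X_\reg$. Applying \eqref{e:model} again, we may also assume that $X$ has an invariant hyperk\"ahler cone structure.

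Let $S_0\le S$ be the subgroup fixing $Z$ pointwise. Let $X'$ be the component of $X^{S_0}$ containing $Z$, and let $X''$ be the normalization of its image in $X/S$. As before, we may assume that this image is not in $F$. By Lemma \ref{l:restrict}, the preimage of $F$ then contains a codimension-two component of $\Sing X''$.

Fixed loci of subgroups of $G$ in $X_\reg$ are hyperk\"ahler submanifolds. In particular, the potential of $X$ makes $X''$ a hyperk\"ahler cone. Let $Z^\circ$ consist of the points of $Z\cap X_\reg\setminus\{o\}$ whose stabilizer in $S$ is $S_0$. It immerses in $X''_\reg$ with quaternionic tangent spaces. Its complement in $Z$ has codimension at least two: the fixed loci that we removed have even dimension, and so do the components of $Z\cap\Sing X$, whose images in $X/H$ are Poisson. Finally, $Z^\nu$ is symplectic, hence Cohen--Macaulay. Proposition \ref{p:key}, applied to $Z^\nu\to X''$, gives \eqref{e:claim}.
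\end{proof}

\subsection{A vanishing lemma}
The next lemma is a conical version of the Bochner argument for semistability on singular varieties; compare \cite{Gue} and \cite[\S2]{Oda}. The \emph{mean curvature} of a Hermitian holomorphic bundle is the contraction of its Chern curvature with the K\"ahler form.

\begin{lemma}\label{l:vanish}
Let $Z$ be a cone of dimension $m\ge2$ with a potential $\rho$. Suppose $dd^c\rho$ is a smooth K\"ahler form on an invariant Zariski open subset $Z^\circ\subset Z_\reg\setminus\{o\}$ whose complement $\Sigma$ has codimension at least two. Let $\psi\ne0$ be a holomorphic section of a Hermitian bundle on $Z^\circ$ with zero mean curvature. If $|\psi|$ is Reeb-invariant, homogeneous of degree $-a$, and of polynomial growth along $\Sigma$, then $a\le0$.
\end{lemma}
\begin{proof}
Call a function \emph{basic} if it is invariant under dilations and the Reeb flow. Fix a nonzero bump function $\kappa\ge0$ on the real line, and put
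\[
\beta=dd^c\log\rho,\qquad \Theta=\kappa(\log\rho)\,d\log\rho\wedge d^c\log\rho\wedge\beta^{m-2}.
\]
The form $\Theta$ vanishes outside a compact set $K\subset Z\setminus\{o\}$ and is bounded by a multiple of $(dd^c\rho)^{m-1}$. Since $\rho$ is locally bounded, $0<\int_{Z^\circ}\beta\wedge\Theta<\infty$. For basic $v$ we have $d^cv\wedge d\Theta=0$ for reasons of degree. So Stokes' theorem gives
\begin{equation}\label{e:stokes}
\int v'\,dd^cv\wedge\Theta=-\int dv'\wedge d^cv\wedge\Theta
\end{equation}
whenever $v'$ is basic, with support in $Z^\circ$ compact modulo dilations.

Choose eigenfunctions $f_i$, of weights $e_i>0$, with common zero set $\Sigma$. For large $q$, the plurisubharmonic function $u=q^{-1}\log\sum|f_i|^{2q/e_i}$ is $C^2$ on $Z^\circ$, and $\varphi=u-\log\rho$ is basic. We first show that
\begin{equation}\label{e:mass}
\int_{Z^\circ}dd^c\varphi\wedge\Theta=0.
\end{equation}
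Let $\chi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. As $dd^c\varphi=dd^cu-\beta$, monotone convergence shows that the integral is the limit of $I_R=\int\chi(\varphi/R)\,dd^c\varphi\wedge\Theta$ as $R\to\infty$.

Choose a smooth convex nondecreasing $\gamma$ which is constant on $(-\infty,-4]$, is the identity on $[-\frac14,\infty)$, and has $\gamma''>0$ on $[-3,-\frac12]$. The plurisubharmonic functions $u_R=R\gamma(u/R)$ decrease to $u$. By \eqref{e:stokes}, for large $R$,
\[
|I_R|\le\frac{c}{R}\int_{-2R\le\varphi\le-R}du\wedge d^cu\wedge\Theta
\le c'\int_{K\cap\{u\le-R/2\}}dd^cu_R\wedge(dd^c\rho)^{m-1}.
\]
The measures on the right converge weakly to $dd^cu\wedge(dd^c\rho)^{m-1}$. So $\limsup|I_R|$ is at most $c'$ times the mass of this measure on $K\cap\Sigma$. The current $dd^cu$ has no mass on $\Sigma$, which has codimension at least two. This persists after multiplying by $(dd^c\rho)^{m-1}$, by the Chern--Levine--Nirenberg inequalities, because $\rho$ is locally bounded. (See \cite{Dem} for this calculus on singular spaces.) This proves \eqref{e:mass}.

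The function $h=\log|\psi|^2+a\log\rho$ is basic. Zero mean curvature makes $\log|\psi|^2$ subharmonic, that is, $dd^ch\wedge\Theta\ge a\beta\wedge\Theta$ where $\psi\neq0$. By polynomial growth, for large $b$ the function $v=h+b\varphi$ tends to $-\infty$ along $\Sigma$, as well as along the zeros of $\psi$. Hence \eqref{e:stokes} gives
\[
0\ge\int\chi(v/R)\,dd^cv\wedge\Theta\ge\int\chi(v/R)\,(a\beta+b\,dd^c\varphi)\wedge\Theta.
\]
Let $R\to\infty$. By \eqref{e:mass}, we get $a\int\beta\wedge\Theta\le0$.
\end{proof}

\subsection{Existence and uniqueness for a given symplectic form}
We will use one construction twice. Let $\omega$ be a parallel symplectic form for a Calabi--Yau cone metric. Let $B$ be a parallel complex endomorphism of the tangent bundle, self-adjoint for $\omega$. The holomorphic vector field $B\,\mathsf{eu}$ has weight zero, so it integrates to a flow $\Phi_s$ of algebraic automorphisms. From $\nabla\mathsf{eu}=\mathrm{Id}$ we get $\nabla(B\,\mathsf{eu})=B$. So the flow preserves $B$, and
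\begin{equation}\label{e:flow}
\Phi_s^*\omega=\omega(e^{2sB}\cdot,\cdot).
\end{equation}
If $B$ is skew-Hermitian, the flow also preserves the potential.

\begin{lemma}\label{l:exist}
Let a torus $\bT_0$ act on an affine symplectic variety $(M,\Omega)$, with $\Omega$ an eigenvector. Suppose some one-parameter subgroup gives positive weight to all nonconstant eigenfunctions. Then $M$ is a hyperk\"ahler cone with form $\Omega$, for a torus containing the image of $\bT_0$, and with a potential invariant under the compact part of $\bT_0$.
\end{lemma}
\begin{proof}
By Theorem \ref{t:odaka}, the completed local ring of $M$ at the fixed point is that of a cone $M'$ with a Calabi--Yau potential. Its weight valuation $v$ is intrinsic, by Theorem \ref{t:cy}.(iii). So $\bT_0$ preserves $v$ and acts on $\gr_v=\bC[M']$, commuting with the grading. We now have two actions of $\bT_0$ on the completed ring which agree on $\gr_v$. The automorphisms that are trivial on $\gr_v$ form a pro-unipotent group, and $\bT_0$ is reductive, so the two actions are conjugate. Passing to $\bT_0$-finite vectors identifies $M$ with $M'$. Choose the potential invariant under the compact part of $\bT_0$.

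Write $\Omega=\sum_b\Omega_b$ according to $\xi$-weight. The norm of $\Omega_b$ is homogeneous of degree $b-2$, and has polynomial growth by Theorem \ref{t:cy}.(ii). The metric is Ricci-flat, so Lemma \ref{l:vanish} shows that only weights $b\ge2$ occur. If $\dim M=2r$, then $\Omega^r$ has weight $2r$, whence $\Omega^r=\Omega_2^r$.

The forms $\Omega_2+s(\Omega-\Omega_2)$ are all symplectic. Indeed, their top powers have the same $\bT_0$-character as $\Omega^r$, so are constant multiples of it, and their lowest terms agree. Apply Moser's argument with the primitive $\sum_{b>2}b^{-1}i_{\mathsf{eu}}\Omega_b$. The resulting vector fields commute with $\bT_0$, so they preserve the finite-dimensional weight spaces of $\bC[M]$ and can be integrated. We may therefore assume $\Omega=\Omega_2$.

Now $\Omega$ is parallel, by Theorem \ref{t:odaka}.(ii). With the metric it defines a parallel antilinear endomorphism $j$. The endomorphism $-j^2$ is positive, $\Omega$-self-adjoint and $\bT_0$-invariant. The form $\Omega((-j^2)^{-1/2}\cdot,\cdot)$ makes the metric hyperk\"ahler. By \eqref{e:flow}, it differs from $\Omega$ by an automorphism commuting with $\bT_0$ and $\xi$.
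\end{proof}

\begin{lemma}\label{l:unique}
Two hyperk\"ahler cone structures on a variety $X$ with the same vertex are related by an automorphism preserving each component of $\Sing X$.
\end{lemma}
\begin{proof}
By Theorem \ref{t:cy}.(iii), the two gradings define the same valuation $v$. Each identifies $\bC[X]$ with $\gr_v\bC[X]$, and so we get an automorphism matching the gradings. It preserves the ideal of each component of $\Sing X$, as that ideal is homogeneous for both. By Theorem \ref{t:cy}.(iv) we can then match the potentials, using an automorphism in a connected group.

The two symplectic forms are now related by $\omega'=\omega(U\cdot,\cdot)$, with $U$ parallel, unitary and $\omega$-self-adjoint. Choose a skew-Hermitian logarithm $B$ of $U$ which is a polynomial in $U$, and apply \eqref{e:flow}.
\end{proof}

\subsection{Presenting a cone as a Hamiltonian reduction}
The next construction rests on Kaledin's twistor deformations.

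\begin{lemma}\label{l:lift}
Let $X$ and $F$ be as in Proposition \ref{p:key}. There is a hyperk\"ahler cone $M$ with a Hamiltonian action of $\Gm$, commuting with its Reeb flow and isometric on the unit circle, whose moment map $t$ vanishes at the vertex and satisfies the following.
\begin{enumerate}
\item[(i)] The Hamiltonian reduction $t^{-1}(0)/\!/\Gm$ is $X$ with its symplectic form.
\item[(ii)] The quotient $M\to M/\!/\Gm$ is a $\Gm$-torsor near $X\setminus F$, and its restriction to $X\setminus F$ is trivial. The map $t$ is smooth at the points over $X_\reg$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a contracting $\bC^\times$ in the torus of $X$, and an equivariant $\mathbf Q$-factorial terminalization $Y\to X$. Let $E\subset Y$ be a prime divisor with image $F$, and let $L=\cO_Y(mE)$ with $m>0$ and $mE$ Cartier. The class $c_1(L)\in H^2(Y_\reg,\bC)$ is nonzero, since $E$ has negative degree on a curve over a general point of $F$.

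We use the twistor deformation of $(Y,L)$ \cite{KalC}, algebraized by the $\bC^\times$-action as in \cite{Nam08,Nam11}. This is a flat graded Poisson deformation $t:\cY\to\mathbf A^1$, with an equivariant line bundle $\cL$ extending $L$. The associated $\Gm$-torsor has a homogeneous Poisson structure with moment map $t$, which is symplectic over the smooth locus of $t$. The variety $\cY$ is projective and birational over $\cX=\Spec H^0(\cY,\cO)$, which is a flat graded Poisson deformation of $X$. In particular $\cX$ has canonical singularities. The family $\cY$ is the restriction of the universal deformation of $Y$ to the line $\bC\,c_1(L)$. The map from the base of that universal deformation to the base for $X$ is finite \cite{Nam11}. Hence $\cX$ is not formally trivial.

Let $\Delta$ be the Weil divisor class on $\cX$ obtained from $\cL$, and set
\[
M=\Spec\bigoplus_{k\in\bZ}H^0(\cX,\cO(k\Delta)).
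\]
The algebra is finitely generated by \cite{BCHM}. Outside subsets of codimension two in source and target, $M\to\cX$ is the above torsor. Such torus covers preserve the property of being of klt type \cite{BM}. As $M_\reg$ has a symplectic form, $M$ is a symplectic variety. Part (i) is clear.

Over $X\setminus F$ the bundle $L$ is trivial. Since $X$ has rational singularities, a trivializing section extends to $\cL$ locally over $\cX$. So $\cO(\Delta)$ is invertible near $X\setminus F$ and trivial on $X\setminus F$. With flatness of $t$, this gives (ii).

It remains to apply Lemma \ref{l:exist} to $\bT_0=\Gm\times\bC^\times$. We have $\bC[M]^{\bT_0}=\bC$. If no one-parameter subgroup were positive, some product of nonconstant eigenfunctions would be a nonzero constant. This would give a unit $w$ of $\Gm$-weight $k$, and $k\neq0$ because $\cX$ has no nonconstant units. Then $w^{-1}\{\cdot,w\}$ would be a Poisson derivation of $\bC[\cX]$ sending $t$ to $k$. It would formally trivialize $\cX$, a contradiction.
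\end{proof}

\subsection{Proof of Proposition \ref{p:key}}
Take $M$ as in Lemma \ref{l:lift}, with potential $\rho_M$ and metric $g$. Let $\mathsf k$ be the Killing field generating the unit circle of $\Gm$.

\emph{Step 1: comparing metrics.} The function $t$ has weight two, so the grading of $M$ induces a cone structure on $X$. Over each point of $X_\reg$ lies one closed $\Gm$-orbit. On it, $\rho_M$ attains its minimum along a circle, where the real moment map vanishes. These circles form a bundle $M_0\to X_\reg$. By hyperk\"ahler reduction \cite{HKLR}, the minimum value is a K\"ahler potential for a hyperk\"ahler structure on $X_\reg$.

This function satisfies the bounds of \S\ref{ss:cones}. By homogeneity it is enough to check them over a compact subset of $X\setminus\{o\}$. The closed orbits over such a set avoid a neighborhood of the vertex. They all meet a fixed compact set, because the Kempf--Ness set of a linear embedding is proper over the quotient.

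We have thus obtained a second hyperk\"ahler cone structure on $X$. By Lemma \ref{l:unique}, after composing $\iota$ with an automorphism preserving $F$, we may assume that it is the given one.

\emph{Step 2: a bundle with zero mean curvature.} The restriction of $TM$ to the part of $t^{-1}(0)$ over $X_\reg$ descends to a holomorphic bundle $\mathcal E$ on $X_\reg$. Give it the metric induced along $M_0$. Its Chern connection differentiates invariant sections along the horizontal spaces of $M_0\to X_\reg$. These are the orthogonal complements of the quaternionic lines spanned by $\mathsf k$. The curvature is the restriction to horizontal vectors of
\[
R^{g}\pm|\mathsf k|^{-2}\,d\mathsf k^\flat\otimes\nabla\mathsf k
\]
(compare \cite{GN}). As two-forms, $R^g$ and $d\mathsf k^\flat$ are invariant under unit quaternions, the latter because $\mathsf k$ is triholomorphic. An invariant two-form has zero contraction with the K\"ahler form on every quaternionic subspace. So $\iota^*\mathcal E$ has zero mean curvature on $Z^\circ$, for the pulled-back potential.

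\emph{Step 3: a section of negative degree.} Suppose that $\iota^{-1}(F)$ has codimension at least three, and put $Z'=Z\setminus\iota^{-1}(F)$. Since $Z$ is affine and Cohen--Macaulay, $H^1(Z',\cO)=0$.

By Lemma \ref{l:lift}.(ii), there is an invertible function $w$ of $\Gm$-weight one on the part of $t^{-1}(0)$ over $X\setminus F$. Over the members of an open cover of $X\setminus F$, extend it to invertible functions $w_i$ of weight one on open subsets of $M$. On overlaps, $w_j=w_i(1+th_{ij})$, and the $h_{ij}$ restrict to an additive cocycle on $X\setminus F$. The $\Gm$-invariant derivations $\psi_i=w_i^{-1}\{\cdot,w_i\}$ satisfy
\[
\psi_i(t)=1,\qquad \psi_j-\psi_i=h_{ij}\{\cdot,t\}\quad\text{along }t^{-1}(0).
\]
On $Z'$ we can write $\iota^*h_{ij}=h_j-h_i$. Let $W=Z\times_Xt^{-1}(0)$, and let $W^\circ$ be its part over $Z^\circ$. The derivations $\psi_i-h_i\{\cdot,t\}$ glue to an invariant derivation
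\[
\psi:\bC[M]\to\cO(W^\circ),\qquad\psi(t)=1.
\]
Replace $\psi$ by its homogeneous component lowering $\xi$-weights by two. We still have $\psi(t)=1$. So $\psi$ is a nonzero holomorphic section of $\iota^*\mathcal E$ on $Z^\circ$, whose norm is Reeb-invariant and homogeneous of degree $-1$.

Finally, $|\psi|$ has polynomial growth. Let $I$ be the ideal of $Z\setminus Z^\circ$. Over a compact subset of $Z\setminus\{o\}$, the points of $Z^\circ\times_XM_0$ stay in a compact subset of $W$, away from the vertex of $M$. A power of $I$ clears the denominators of $\psi$ on generators of $\bC[M]$. Also, $W^\circ$ maps to $M_\reg$, so a power of $I$ lies in the ideal of $\cO(W)$ generated by the equations of $\Sing M$. The growth bound now follows from Theorem \ref{t:cy}.(ii).

This contradicts Lemma \ref{l:vanish}, with $a=1$. \qed

\section{Proof of Theorem \ref{t:group}}\label{s:group}

\subsection{Short elements}
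In this section, \emph{bounded} means bounded in terms of $J$ alone. The \emph{length} of an element is its word length with respect to $D$, and an element is \emph{short} if its length is at most two. Properties (a) and (b) pass to sections, so the hypotheses pass to quotients of $G$. We will often use the following observation:
\begin{equation}\label{e:short}
\text{if $K$ is normal in $G$, then $[K,G]$ is generated by short elements.}
\end{equation}
Indeed, it is generated by the commutators $[y,s]=(s^{-1})^ys$, with $y\in K$ and $s\in D$.

Put $e=J(4)!$. By (b), the $e$-th powers of any two short elements commute. So these powers generate an abelian normal subgroup, which we take as $A$. Replacing $G$ by $G/A$, \emph{we assume from now on that every short element has order dividing $e$}. The lemmas below apply equally to all quotients of $G$.

\subsection{Non-abelian chief factors}

\begin{lemma}\label{l:simple}
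Let $M=T_1\times\dots\times T_r$ be a minimal normal subgroup of $G$, with the $T_i$ non-abelian simple. Then each $T_i$ is generated by elements of length at most four. Either $|T_i|$ is bounded, or $r=1$ and $M$ is alternating.
\end{lemma}
\begin{proof}
Since $M=[M,G]$, some short $x\in M$ has a nontrivial component in $T_1$. For suitable $y\in T_1$, the commutator $[y,x]$ is a nontrivial element of $T_1$ of length at most four. Its $T_1$-conjugates generate $T_1$.

Suppose $T_1$ is of Lie type, of untwisted rank $\ell$. It is generated by at most $c_1\ell$ conjugates of any nontrivial element, with $c_1$ absolute \cite{GS}. It also has an elementary abelian section of rank at least $c_2\ell^2$, with $c_2>0$ absolute. (For large $\ell$ it has a section $\mathsf{PSL}_d(q)$ with $d\ge\ell/2$, and we take block unipotent matrices.) By (a), $c_2\ell^2\le16c_1\ell$, so $\ell$ is bounded. Then (b) bounds $|T_1|$. There are finitely many sporadic groups, so only alternating groups remain.

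If $r>1$, some $s\in D$ moves $T_1$. Write $T_1=\langle y_1,y_2\rangle$. The elements $[y_i,s]$ generate a subgroup of $T_1\times T_1^s$ which projects onto $T_1$. They lie in $\langle s,s^{y_1},s^{y_2}\rangle$, so $|T_1|\le J(3)$.
\end{proof}

Fix a bound $C_1\ge8!$ as in the lemma. Let $A_{m_1},A_{m_2},\dots$ be the alternating factors of order greater than $C_1$ in a chief series of $G$. Define $N$ to be the kernel of the conjugation map $G\to\prod S_{m_i}$. Since $N$ centralizes these non-abelian factors, they all survive in $G/N$. Comparing orders, we find that the image of $G$ contains $\prod A_{m_i}$. This proves (iii) of Theorem \ref{t:main1}, and shows that the non-abelian composition factors of $N$ have order at most $C_1$.

\subsection{Solvable normal subgroups}
The next lemma sets the linear bound (a) against a quadratic lower bound for the dimension of a Lie algebra.

\begin{lemma}\label{l:loewy}
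Let $M$ and $P$ be normal $p$-subgroups of $G$, with $M$ elementary abelian and $P$ generated by short elements. Then $[M,P,\dots,P]=1$ for a bounded number of copies of $P$.
\end{lemma}
\begin{proof}
Regard $M$ as a right $\bF_p[P]$-module. By \eqref{e:short}, it suffices to bound, for each short $w\in M$, the largest $k$ such that
\[
w(x_1-1)\cdots(x_k-1)\ne0
\]
for some short $x_i\in P$. Assume $k\geq1$. Choose such a product using as few distinct elements as possible, say $y_1,\dots,y_m$. Let $H=\langle y_1,\dots,y_m\rangle$ and $W=w\,\bF_p[H]$. By (a),
\[
k+1\le\dim W\le8(m+1).
\]
So it is enough to bound $m$.

Let $I\subset\bF_p[H]$ be the augmentation ideal, and put $H_i=H\cap(1+I^i)$. The Lie algebra $\bigoplus H_i/H_{i+1}$ acts on $\bigoplus WI^{i-1}/WI^i$, where in both sums the $i$-th term has degree $i$. In the semidirect product, take the subalgebra generated by the degree-one classes of $y_0:=w$ and $y_1,\dots,y_m$. Let $\mathfrak g$ be its quotient by the terms of degree greater than $k+1$. Each $H_i/H_{2i}$ is elementary abelian, hence of rank at most $8m$. Summing over dyadic ranges of degrees gives
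\begin{equation}\label{e:upper}
\dim\mathfrak g\le8(m+1)+8m\,(4+\log_2(m+1)).
\end{equation}

The algebra $\mathfrak g$ is graded by total degree and by degree in $y_0$. Filter each graded piece by the lexicographic order on the multidegrees of Lie monomials. The associated graded algebra $\mathfrak g'$ is $\bZ^{m+1}$-graded, has the same dimension, and is generated by the classes of the $y_i$. Call a multidegree a \emph{root} if it occurs in $\mathfrak g'$.

Since $WI^{k+1}=0$, our product gives a nonzero element of $\mathfrak g$ of degree $k+1$ which is linear in $y_0$. So there is a root of this kind. A nonzero monomial with that multidegree expands into products of the above form. By minimality of $m$, this root involves all of $y_0,\dots,y_m$.

For each pair $i\ne j$, choose a root $\alpha$ of least total degree involving both $y_i$ and $y_j$. Write $\epsilon_l$ for the multidegree of $y_l$. If $\alpha-\epsilon_l$ is a root, then $l\in\{i,j\}$ by minimality. On the other hand, $\mathfrak g'_\alpha$ is spanned by left-normed brackets beginning with $y_i$. A nonzero such bracket must end with $y_j$, again by minimality. So $\alpha-\epsilon_j$ is a root, and by symmetry so is $\alpha-\epsilon_i$. Thus $\alpha$ determines $\{i,j\}$, and $\dim\mathfrak g\ge\binom{m+1}{2}$. Together with \eqref{e:upper}, this bounds $m$.
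\end{proof}

\begin{lemma}\label{l:solv}
Every solvable normal subgroup $R$ of $G$ has bounded derived length.
\end{lemma}
\begin{proof}
First let $R$ be a $p$-group, and put $P=[R,G]$. Let $V$ be an abelian normal $p$-subgroup of a quotient of $G$. By \eqref{e:short}, $[V,G]$ has exponent dividing $e$, so it has a $G$-stable series with at most $\log_2e$ elementary abelian factors. By Lemma \ref{l:loewy}, a bounded number $b$ of commutations with $P$ kills $V$. Apply this to $V=\gamma_{b+1}(P)/\gamma_{2b+2}(P)$, where $\gamma_i$ denotes the lower central series. We get $\gamma_{2b+1}(P)=\gamma_{2b+2}(P)$, so this group is trivial. This proves the lemma for nilpotent $R$.

It remains to bound the Fitting height. Write $F_h(R)$ for the $h$-th term of the upper Fitting series. We use a result of Flavell, Guest and Guralnick \cite[Lemma 3.5]{FGG}. Let $a\in R$ have prime order, and consider the subgroups $B$ generated by five $R$-conjugates of $a$ which are conjugate to each other in $B$. Their result says that, if $B$ has maximal Fitting height among these, then its image in $R/F_1(R)$ has smaller Fitting height. Any subgroup of this kind in $R/F_1(R)$ lifts to one in $R$: take a minimal subgroup mapping onto it and containing a suitable conjugate of $a$. By induction, if all such $B$ have Fitting height at most $h$, then $a\in F_h(R)$.

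Suppose $a$ is a power of a short element of $R$. Then its length is at most $2e$, so (b) provides a bounded $h$. Passing to $G/F_h(R)$ therefore lowers the order of every nontrivial short element of $R$. After at most $\log_2e$ such steps, $[R,G]$ becomes trivial.
\end{proof}

\subsection{The number of non-abelian layers}
Let $\lambda(K)$ be the least number of nonsolvable factors in a normal series of $K$ whose factors are solvable or products of non-abelian simple groups. The minimum is attained by a characteristic series. The function $\lambda$ is subadditive in extensions, and on a subdirect product it equals the maximum over the factors.

\begin{lemma}\label{l:length}
The number $\lambda(N)$ is bounded.
\end{lemma}
\begin{proof}
Fix a chief series of $G$ through $N$. Let $\Omega$ be the set of simple factors of a non-abelian chief factor inside $N$. The group $G$ acts transitively on $\Omega$. We first bound $\lambda$ of the image of $N$ in the symmetric group of $\Omega$.

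Each $T\in\Omega$ has order at most $C_1$, so it is generated by a bounded number of elements of length at most four. The subgroup generated by $T$ and by $k$ elements of $D$ contains all the factors in the corresponding orbit of $T$, and each of them has even order. By (a), there is a bounded $c$ such that
\begin{equation}\label{e:orbit}
\text{$k$ elements of $D$ generate a group whose orbits on $\Omega$ have size at most $ck$.}
\end{equation}

This has the following consequence. Let $K_0\ge K_1\ge\cdots$ be subgroups, each normal in the preceding one and generated by elements of length at most eight. Then for $\alpha\in\Omega$, the chain of orbits $\alpha K_i$ has a bounded number $\tau$ of strict inclusions. Indeed, at each strict inclusion, choose a generator of $K_i$ moving $\alpha K_{i+1}$ off itself. The $\tau$ chosen elements generate a group with an orbit of size at least $2^\tau$, so $2^\tau\le8c\tau$. We call this the \emph{doubling argument}. It applies equally to the action of a subgroup on a system of blocks in one of its orbits.

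Now let $K\le N$ be normal in $G$, generated by short elements, and nontrivial on $\Omega$. Let $P$ be the primitive group induced by $K$ on a system $\Delta$ of maximal blocks in one orbit. We claim that $|\Delta|$ is bounded. A minimal normal subgroup $Q$ of $P$ is transitive. If it is central, then $P=Q$ has prime order, and $|\Delta|\le2c$ by \eqref{e:orbit}.

Otherwise $Q=[Q,P]$ is generated by images of elements of length at most four. So $Q=Q_1\times\dots\times Q_r$, with each $Q_i$ simple and generated by images of elements of length at most eight. To see this, choose a basis among the generators if $Q$ is abelian, and argue as in Lemma \ref{l:simple} if it is not. The orders $|Q_i|$ are bounded. In the abelian case this follows from \eqref{e:orbit}, since $Q$ acts regularly. Passing from an orbit of $Q_1\cdots Q_{i-1}$ to that of $Q_1\cdots Q_i$ multiplies its size by at most $|Q_i|$. By the doubling argument, the size changes only a bounded number of times. This proves the claim.

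Let $K'$ be the intersection of the $G$-conjugates of $\ker(K\to P)$, and let $K''=[K',G]$. Then $K/K'$ is a subdirect product of groups of bounded order, so $\lambda(K/K'')$ is bounded. Moreover, $K''$ is normal in $G$, is generated by short elements, and has smaller orbits than $K$. Start with $K=[N,G]$ and repeat. By the doubling argument, we reach a subgroup acting trivially on $\Omega$ in a bounded number of steps. This gives the desired bound.

Let $N_0$ be the kernel of the action of $N$ on all the sets $\Omega$. We have shown that $\lambda(N/N_0)$ is bounded. Let $N_1\le N_0$ be the subgroup centralizing all the simple factors. Then $N_0/N_1$ is a subdirect product of groups of bounded order, and $N_1$ is solvable.
\end{proof}

\subsection{End of the proof}
By Lemmas \ref{l:solv} and \ref{l:length}, $G$ has a normal series through $N$, of bounded length, whose factors are abelian or products of non-abelian simple groups. These simple groups are alternating or of order at most $C_1$, and only the latter occur inside $N$. It remains to bound the exponents of the abelian factors.

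Refine each abelian factor $V$ by $[V,G]$, which has exponent dividing $e$. Only central factors are then left to treat, and we work downward from the top of the series. Let $V$ be a central factor, so that we have a central extension
\[
1\to V\to\tilde Q\to Q\to1
\]
of quotients of $G$. Suppose the abelian factors of $Q$ have bounded exponent. Then every factor of the series of $Q$ has integral homology groups $H_1$ and $H_2$ of bounded exponent. Here we use that $H_2=\Lambda^2$ for abelian groups, that $H_2$ is additive on products of perfect groups, and that the Schur multiplier of an alternating group has order at most six. By the Lyndon--Hochschild--Serre spectral sequence, $H_2(Q,\bZ)$ has bounded exponent.

The abelianization of $\tilde Q$ has exponent dividing $e$. So the exact sequence
\[
H_2(Q,\bZ)\to V\to H_1(\tilde Q,\bZ)
\]
bounds the exponent of $V$. As the series has bounded length, this proves Theorem \ref{t:group}, and with it Theorems \ref{t:main2} and \ref{t:main1}. \qed

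\begin{proof}[Proof of Corollary \ref{c:main}]
Part (i) is immediate. For (ii), the proof of Proposition \ref{p:few} applies to $G$ itself with $d\le2n$. So every elementary abelian section of $G$ has rank at most $4n$. Each factor in the series of $N/A$ therefore has order at most $C^{4n}$. For $m\ge9$, the group $A_m$ contains an elementary abelian $2$-group of rank $2\lfloor m/4\rfloor\ge m/3$. Hence $\sum m_i\le12n$, and $|G/A|\le C^{4Cn}(12n)!$.
\end{proof}

\appendix
\section{Summary of results on Calabi--Yau cones}

\subsection{Calabi--Yau potentials}
We keep the terminology of \S\ref{ss:cones}. Let $X$ be a cone of dimension $m$ with canonical singularities, and with a nowhere vanishing volume form on $X_\reg$ of weight $m$. A potential $\rho$ is \emph{Calabi--Yau} if $(dd^c\rho)^m$ is a positive multiple of the measure defined by this form.

\begin{theorem}\label{t:cy}
\begin{enumerate}
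\item[(i)] A Calabi--Yau potential exists if and only if the cone is K-polystable. It can then be chosen invariant under any given compact torus of automorphisms commuting with $\xi$ \cite[Theorem 2.9]{Li}.
\item[(ii)] Such a potential defines a smooth Ricci-flat K\"ahler metric on $X_\reg$ \cite{Ngh}. Relative to the Euclidean metric of an affine embedding, this metric and its inverse have polynomial growth along $\Sing X$ \cite[\S2.3]{Oda}.
\item[(iii)] If such a potential exists, the valuation given by the lowest $\xi$-weight is, up to scale, the unique minimizer of the normalized volume at the vertex \cite{LX18,XZ}. With the above normalization, it depends only on the completed local ring.
\item[(iv)] Two such potentials for the same $\xi$ are related by an element of the identity component of the group of automorphisms commuting with $\xi$.
\end{enumerate}
\end{theorem}

Part (iv) is the Bando--Mabuchi theorem for cones. It is the uniqueness theorem for weighted solitons on log Fano pairs \cite{HL}, transported by the correspondence of \cite{Li}; see also the appendix of \cite{DS}.

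\subsection{Symplectic singularities}
The following is \cite[Corollary 1.3 and Theorem 1.1]{Oda}.

\begin{theorem}\label{t:odaka}
\begin{enumerate}
\item[(i)] The analytic germ of a symplectic variety at any point is isomorphic to the germ of a K-polystable hyperk\"ahler cone at its vertex.
\item[(ii)] On a cone with a Calabi--Yau potential, every algebraic $p$-form of weight $p$ on the smooth locus is parallel.
\end{enumerate}
\end{theorem}

We have not used the further conjecture of \cite{NO} that the dilations extend to an action of the nonzero quaternions.

\begin{thebibliography}{BCHM10}

\bibitem[Bea00]{Bea} A. Beauville, \emph{Symplectic singularities}, Invent. Math. \textbf{139} (2000).

\bibitem[BFS26]{BFS} G. Bellamy, M. Feigin, and P. Shlykov, \emph{Finite group actions on the non-minimal nilpotent orbit closures in type A}, arXiv:2610.37396.

\bibitem[BS13]{BS13} G. Bellamy and T. Schedler, \emph{A new linear quotient of $\bC^4$ admitting a symplectic resolution}, Math. Z. \textbf{273} (2013).

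\bibitem[BS16]{BS16} G. Bellamy and T. Schedler, \emph{On the (non)existence of symplectic resolutions of linear quotients}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[BST22]{BST22} G. Bellamy, J. Schmitt, and U. Thiel, \emph{Towards the classification of symplectic linear quotient singularities admitting a symplectic resolution}, Math. Z. \textbf{300} (2022).

\bibitem[BST23]{BST23} G. Bellamy, J. Schmitt, and U. Thiel, \emph{On parabolic subgroups of symplectic reflection groups}, Glasg. Math. J. \textbf{65} (2023).

\bibitem[Bir21]{Bir} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Bra21]{Bra} L. Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. \textbf{226} (2021).

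\bibitem[BFMS22]{BFMS} L. Braun, S. Filipazzi, J. Moraga, and R. Svaldi, \emph{The Jordan property for local fundamental groups}, Geom. Topol. \textbf{26} (2022).

\bibitem[BM22]{BM} L. Braun and J. Moraga, \emph{Reductive covers of klt varieties}, arXiv preprint (2022).

\bibitem[Coh80]{Coh} A. M. Cohen, \emph{Finite quaternionic reflection groups}, J. Algebra \textbf{64} (1980).

\bibitem[Dem85]{Dem} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines}, M\'em. Soc. Math. France \textbf{19} (1985).

\bibitem[DS17]{DS} S. Donaldson and S. Sun, \emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry, II}, J. Differential Geom. \textbf{107} (2017).

\bibitem[Fan04]{Fan} F. Fang, \emph{Positive quaternionic K\"ahler manifolds and symmetry rank}, J. Reine Angew. Math. \textbf{576} (2004).

\bibitem[FGG10]{FGG} P. Flavell, S. Guest, and R. Guralnick, \emph{Characterizations of the solvable radical}, Proc. Amer. Math. Soc. \textbf{138} (2010); arXiv:0902.1668.

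\bibitem[Fra61]{Fra} T. Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. \textbf{11} (1961).

\bibitem[GN92]{GN} T. Gocho and H. Nakajima, \emph{Einstein--Hermitian connections on hyper-K\"ahler quotients}, J. Math. Soc. Japan \textbf{44} (1992).

\bibitem[Gue16]{Gue} H. Guenancia, \emph{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. \textbf{3} (2016).

\bibitem[GS03]{GS} R. Guralnick and J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra \textbf{268} (2003).

\bibitem[HL23]{HL} J. Han and C. Li, \emph{On the Yau--Tian--Donaldson conjecture for generalized K\"ahler--Ricci soliton equations}, Comm. Pure Appl. Math. \textbf{76} (2023).

\bibitem[HKLR87]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om, and M. Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987).

\bibitem[Kal06a]{KalP} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006).

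\bibitem[Kal06b]{KalC} D. Kaledin, \emph{On the coordinate ring of a projective Poisson scheme}, Math. Res. Lett. \textbf{13} (2006).

\bibitem[KZ24]{KZ} J. Koll\'ar and Z. Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.

\bibitem[Li21]{Li} C. Li, \emph{Notes on weighted K\"ahler--Ricci solitons and application to Ricci-flat K\"ahler cone metrics}, arXiv preprint (2021).

\bibitem[LX18]{LX18} C. Li and C. Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. \textbf{1} (2018).

\bibitem[LX20]{LX20} C. Li and C. Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem[LL26]{LL} D. Li and Y. Li, \emph{Isolated symplectic singularities admitting symplectic resolutions}, arXiv:2611.04630.

\bibitem[Lus84]{Lus} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. \textbf{75} (1984).

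\bibitem[Nam01]{Nam01} Y. Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. \textbf{539} (2001).

\bibitem[Nam08]{Nam08} Y. Namikawa, \emph{Flops and Poisson deformations of symplectic varieties}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008).

\bibitem[Nam11]{Nam11} Y. Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. \textbf{156} (2011).

\bibitem[NO25]{NO} Y. Namikawa and Y. Odaka, \emph{Canonical torus action on symplectic singularities}, arXiv preprint (2025).

\bibitem[Ngh23]{Ngh} T.-T. Nghiem, \emph{On the regularity of conical Calabi--Yau potentials}, Ann. Polon. Math. \textbf{131} (2023).

\bibitem[Oda26]{Oda} Y. Odaka, \emph{Symplectic singularity as hyperK\"ahler cone}, arXiv:2610.35510.

\bibitem[PS16]{PS} Yu. Prokhorov and C. Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. \textbf{138} (2016).

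\bibitem[SGA4]{SGA} M. Artin, A. Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. \textbf{305}, Springer, 1973.

\bibitem[Tak03]{Tak} S. Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. \textbf{14} (2003).

\bibitem[Ver00]{Ver} M. Verbitsky, \emph{Holomorphic symplectic geometry and orbifold singularities}, Asian J. Math. \textbf{4} (2000).

\bibitem[Xu14]{Xu} C. Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014).

\bibitem[XZ21]{XZ} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021).

\bibitem[Zha06]{Zha} Q. Zhang, \emph{Rational connectedness of log $\mathbf Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006).

\end{thebibliography}
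\end{document}
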